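# Complex temperature zeros and specific heat of non-interacting Bosons in low-dimensional potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-interacting Bosons with a constant density of states populate the ground state macroscopically below a temperature $T_c\sim N/\ln N$, although their specific heat in the continuum approximation is analytic. We study the exact canonical partition function for every spectrum whose density of states is asymptotically constant. We prove that the specific heat and each of its derivatives approach the continuum result uniformly in temperature, with $T_c$ included. Nevertheless, complex zeros of the partition function converge to $T_c$, at a relative distance of exact order $1/\ln N$, for every such spectrum except the equidistant one. The proofs rest on a zero-free region that holds in any dimension and at every particle number.

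---

The observation of Bose-Einstein condensation in trapped gases [1] raised the question of what remains of this transition in low dimensions. Ketterle and van Druten [2] found a sharp onset of the ground state population in a one-dimensional harmonic trap. Ingold and Lambrecht [3] showed that a two-dimensional box behaves in the same way. Since both systems have an analytic specific heat in the continuum approximation, they concluded that neither has a phase transition. In the present paper we prove this at the onset temperature itself, for all derivatives of the specific heat and for all spectra of this type. We also show that the analogy between the two systems fails at complex temperatures, and we determine exactly for which spectra it does so.

We set $k_B=1$ and denote the one-particle levels, repeated according to degeneracy, by $0=E_0\le E_1\le\dots$. We assume that $Z_1(\beta)=\sum_je^{-\beta E_j}$ is finite for $\beta=1/T>0$. For complex $b$ with $\operatorname{Re}b>0$ the canonical partition function is

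$$Z_N(b)=\oint\frac{dz}{2\pi i\,z^{N+1}}\prod_{j\ge0}\frac1{1-ze^{-bE_j}},\tag{1}$$

and the specific heat is $C_N=\beta^2\partial_\beta^2\ln Z_N(\beta)$. For the grand canonical ensemble we write

$$n(\varepsilon)=\frac1{e^\varepsilon-1},\qquad v=-n'=n(1+n),\qquad x_j=\beta E_j,\qquad\varepsilon_j=\alpha+x_j,$$

with $n_j=n(\varepsilon_j)$ and $v_j=v(\varepsilon_j)$. The parameter $\alpha=-\beta\mu>0$ is fixed by $\sum_jn_j=N$. The counterpart of $\ln Z_N$ is then

$$\Phi(\beta)=N\alpha-\sum_j\ln(1-e^{-\varepsilon_j}),\tag{2}$$

and the energy is $U=-\Phi'=\sum_jE_jn_j$.

If energies are measured in units of the mean level spacing, both systems of [3] satisfy

$$E_1>0,\qquad E_j/j\to1\quad(j\to\infty).\tag{3}$$

By Weyl's law, so do connected planar cavities with hard walls and asymptotically harmonic potentials in one dimension. With $y=N/T$, a constant density of states gives

$$U_\infty=T^2\int_0^ys\,n(s)\,ds,\qquad C_\infty=T\int_0^ys^2v(s)\,ds.\tag{4}$$

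This is the result of [3] in Debye form (see also [4]). It is analytic for $0<y<\infty$. The onset temperature $T_c=1/\beta_c$, however, is determined by

$$\sum_{j\ge1}n(\beta_cE_j)=N,\qquad\Lambda\equiv N\beta_c=(1+o(1))\ln N,\tag{5}$$

where the second relation follows from (3). The onset thus lies at $y=\Lambda\to\infty$, where analyticity at fixed $y$ gives no information.

Later work has addressed parts of this problem. Li et al. [5] computed the specific heat of the square box and saw no sharp feature at $T_c$. Assuming (3), Chatterjee and Diaconis [6] proved that the canonical condensate fraction tends to $1-T/T_c$ below $T_c$ and found its limit law. Deuchert and Li [7] obtained the large deviations. Kocharovsky and coworkers [8] derived scaling functions for the critical region at real temperatures. Deuchert, Seiringer and Yngvason [9] proved that the free energies of the two ensembles differ by $O(T\ln N)$. The complex zeros of $Z_N$, whose approach to the real axis is the usual signal of a transition [10], have been studied numerically for trapped Bosons [11,12]. In [12] their absence in the one-dimensional harmonic trap is taken as the sign that no transition occurs. To our knowledge, none of the following three results has been obtained before.

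The first result does not require (3). Let

$$a=\min(\alpha,1),\qquad\sigma^2=\sum_jv_j,\qquad\kappa=\frac N{a\sigma^2}.\tag{6}$$

For $\alpha\le1$ this is $\kappa=|\partial\ln|\mu|/\partial\ln N|$, the response of the chemical potential to the particle number.

**(i)** *Let $N\ge1$ and $Z_1(\beta/2)\le DZ_1(\beta)$. There is a constant $c>0$, depending only on $D$, such that $Z_N(b)\ne0$ for $|b-\beta|\le c\beta/\kappa$ and*

$$\left|\beta^k\partial_\beta^k(\ln Z_N-\Phi)\right|\le k!\,(\kappa/c)^k,\qquad k\ge1.\tag{7}$$

**(ii)** *Assume (3) and put $M=\min(N,T)$. Then $Z_N$ has no zeros in a sector $|\arg b|\le c/\ln(2+N)$. For every $k\ge0$,*

$$\frac{T^k\partial_T^k(C_N-C_\infty)}{C_\infty}\to0\qquad\text{as }M\to\infty,\tag{8}$$

*with no restriction on the ratio $N/T$.*

**(iii)** *Assume (3). If $E_j=j$ for all $j$, then $Z_N$ has no zeros. For every other spectrum there are infinitely many non-real numbers $w_*$ such that, as $N\to\infty$, $Z_N$ has a zero at*

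$$\frac b{\beta_c}=1+\frac{w_*+o(1)}{\ln N}.\tag{9}$$

Below, $c$ and $K$ are positive constants that may change from line to line. In the derivation of (i) they depend only on $D$, and afterwards only on the spectrum.

We begin with the effect of a complex change of parameters on the occupation numbers. For the moment $\alpha>0$ is arbitrary, and we put $\bar N=\sum_jn_j$. From $\varepsilon_jn_j\le1$ we have

$$(a+x_j)v_j\le(2+x_j)n_j,\qquad av_j\le2n_j.\tag{10}$$

In particular $\kappa\ge1/2$. For $x_j>1$ one has $n_j\le v_j\le3e^{-\varepsilon_j}$. Since also $e^{-\alpha}Z_1(\beta)\le\bar N$, the hypothesis of (i) gives

$$\sum_{x_j>1}e^{x_j/2}v_j\le3D\bar N,\qquad\sum_je^{x_j/2}n_j\le K\bar N.\tag{11}$$

Now let

$$b=\beta(1+\eta),\qquad\tilde\alpha=\alpha+a\xi,\qquad\tilde\varepsilon_j=\tilde\alpha+bE_j,\qquad\tilde n_j=n(\tilde\varepsilon_j),$$

with complex $|\xi|,|\eta|\le r\le1/8$. The number $r$ will be chosen small, depending only on $D$. We have $|\tilde\varepsilon_j-\varepsilon_j|\le r(a+x_j)\le\varepsilon_j/8$. The series $v(\varepsilon)=\sum_lle^{-l\varepsilon}$ and the concavity of $1-e^{-\varepsilon}$ imply

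$$|v(\varepsilon+\delta)|\le v(\varepsilon-|\delta|)\le2e^{|\delta|}v(\varepsilon)\qquad(|\delta|\le\varepsilon/8).\tag{12}$$

Together with (10) and $e^{\varepsilon_j}n_j=1+n_j$, this yields

$$|\tilde n_j-n_j|\le Kr\,e^{x_j/4}n_j\le Kr(1+n_j).\tag{13}$$

Substituting $z=e^{u-\tilde\alpha}$ in (1), we obtain

$$Z_N(b)=I\,e^{N\tilde\alpha}\prod_j(1-e^{-\tilde\varepsilon_j})^{-1},\qquad I=\int\frac{du}{2\pi i}\exp\Big[\Big(\sum_j\tilde n_j-N\Big)u+\sum_jh(\tilde n_j,u)\Big],\tag{14}$$

where $h(n,u)=-\ln(1-n\zeta)-nu$ and $\zeta=e^u-1$. The ordinary saddle-point approximation to such integrals fails in the presence of a condensate [13]. We therefore estimate the integrand along an entire contour, which we bend around the poles:

$$u=\ln(1+t)+i\theta,\qquad t=|\sin(\theta/2)|,\qquad-\pi\le\theta\le\pi.\tag{15}$$

The poles $e^u=e^{\tilde\varepsilon_j}$ stay outside, because $\ln(1+t)\le|\theta|/2$ and $|\operatorname{Im}\tilde\varepsilon_j|<\operatorname{Re}\tilde\varepsilon_j$. On the contour $|du|\le2\,d\theta$, $|u|+|\zeta|\le Kt$ and $|\zeta-u|\le Kt^2$.

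For real $n>0$ and $v=n(1+n)$, a direct calculation gives

$$|1-n\zeta|^2=(1-nt)^2+4v(1+t)t^2\ge\tfrac12(1+nt)^2.\tag{16}$$

We claim that

$$\operatorname{Re}h(n,u)\le-\frac g{12},\qquad g=\frac{vt^2}{1+nt}.\tag{17}$$

To see this, write $-2\operatorname{Re}h=\ln|1-n\zeta|^2+2n\ln(1+t)$. If $nt\ge1$, the first term is positive and the second is at least $nt\ge g/2$. If $nt<1$, we use $(1-nt)^2+n^2t^2\ge e^{-2nt}$ and $\ln(1+t)\ge t-t^2/2$ to find

$$-2\operatorname{Re}h\ge\ln(1+3vt^2)-nt^2.$$

Here $vt^2\le2$ and $nt^2\le\min(vt^2,1)$. The right-hand side is therefore at least $vt^2/6\ge g/6$, which proves (17).

The same function $g$ controls the complex perturbation. Let $\hat n$ lie on the segment from $n_j$ to $\tilde n_j$. For small $r$, (13) and (16) give $|1-\hat n\zeta|\ge(1+n_jt)/2$. Hence

$$|\partial_nh(\hat n,u)|=\left|\frac{\zeta-u+\hat nu\zeta}{1-\hat n\zeta}\right|\le K\frac{(1+n_j)t^2}{1+n_jt}.$$

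By (13) it follows that $|h(\tilde n_j,u)-h(n_j,u)|\le Kre^{x_j/4}g_j$, where $g_j$ is $g$ evaluated at $n_j$. Put $Q=\sum_jg_j$. Since $n_jt^2\le g_j\le v_jt^2$, (11) implies $\sum_je^{x_j/4}g_j\le KQ$. For small $r$ we thus have

$$\Big|\sum_j\big[h(\tilde n_j,u)-h(n_j,u)\big]\Big|\le KrQ,\qquad\operatorname{Re}\sum_jh(\tilde n_j,u)\le-\frac Q{16}.\tag{18}$$

We now fix $\alpha$ by $\bar N=N$ and choose $\xi$ so that the term linear in $u$ in (14) vanishes. At $\eta=0$, (12) shows that the $\xi$-derivative of $\sum_j\tilde n_j$ is bounded by $Ka\sigma^2$ for $|\xi|\le1/8$. It equals $-a\sigma^2$ at $\xi=0$. By (10)–(12), switching on $\eta$ changes the sum by at most $K|\eta|N$. Therefore

$$\sum_j\tilde n_j-N=-a\sigma^2\left[\xi+O(|\xi|^2)+O(\kappa|\eta|)\right].$$

For small $r$ and $|\eta|\le cr/\kappa$, Rouché's theorem gives exactly one root $\xi(\eta)$ in $|\xi|<r$. It is analytic in $\eta$ and real for real $\eta$. This continues $\Phi$ and $U$ to complex $b$, and (14) becomes $Z_N(b)=e^{\Phi(b)}I(b)$.

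Because $n_j\le\sigma$, we have $Q\ge\sigma^2t^2/(1+\sigma t)$. With $t\ge|\theta|/\pi$, (17) and (18) then give

$$|I(b)-I(\beta)|\le Kr\int_{-\pi}^\pi Qe^{-Q/16}\,d\theta\le\frac{Kr}\sigma.\tag{19}$$

It remains to bound $I(\beta)$ from below. This number is the probability that $Y=0$, where $N+Y$ is the grand canonical particle number, a sum of independent geometric variables. We have $\langle Y\rangle=0$, $\langle Y^2\rangle=\sigma^2\ge1$ and

$$\langle Y^4\rangle=3\sigma^4+\sum_jv_j(1+6v_j)\le10\sigma^4.$$

Hölder's inequality gives $\langle|Y|\rangle\ge\sigma/\sqrt{10}$. The positive and negative parts of $Y$ have equal means, so by the Schwarz inequality each sign of $Y$ has probability at least $1/40$. By Chebyshev's inequality, $|Y|>9\sigma$ has probability at most $1/81$. On each side of zero there is thus an integer of probability at least $1/(720\sigma)$. A convolution of geometric distributions is log-concave, hence unimodal, and therefore $I(\beta)\ge1/(720\sigma)$.

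For a sufficiently small $r$, (19) now yields $|I(b)/I(\beta)-1|\le1/2$ throughout the disc. Hence $Z_N(b)\ne0$ there, and Cauchy's estimate for $\ln[I(b)/I(\beta)]$ gives (7). This proves (i).

We next turn to spectra obeying (3). Then $cj\le E_j\le Kj$, so $Z_1$ is comparable to $1+T$ and one value of $D$ serves for all temperatures. For $\alpha\ge1$ we have $\kappa\le1$. For $\alpha<1$, at least $c(1+\alpha T)$ levels have $x_j\le\alpha$, and each of them has $v_j\ge c/\alpha^2$. Bounding the sum over the excited states by an integral as well, we find

$$\alpha\sigma^2\ge c\Big(\frac1\alpha+T\Big),\qquad N\le\frac1\alpha+KT\ln\big[2+\min(T,1/\alpha)\big].\tag{20}$$

In all cases, therefore,

$$\kappa\le K\min\{1+y,\ \ln(2+T),\ \ln(2+1/\alpha)\}.\tag{21}$$

Since $1/\alpha\le1+n_0\le1+N$, this gives $\kappa\le K\ln(2+M)$. The zero-free sector in (ii) follows from (i).

By (7), the values of $T^k\partial_T^kC$ in the two ensembles differ by $O(\ln^{k+2}M)$. This is negligible because $C_\infty$ is comparable to $M$. To prove (8) it thus suffices to show that every Taylor coefficient in $\eta$ of

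$$\frac{U(b)-U_\infty(b)}{TM},\qquad U_\infty(b)=b^{-2}\int_0^{Nb}s\,n(s)\,ds,\tag{22}$$

tends to zero along any sequence with $M\to\infty$. Passing to a subsequence, we may assume that either $\alpha\to0$ or $\alpha\ge\alpha_0>0$.

In the first case $y\ge c\int_\alpha^\infty n(s)\,ds\to\infty$, so that eventually $M=T$. Let $U_0(b)=\sum_{j\ge1}E_jn(bE_j)$. By (3), $U_0/T^2$ is a Riemann sum with limit $\pi^2/[6(1+\eta)^2]$, uniformly for $|\eta|\le1/8$. The function $U_\infty/T^2$ has the same limit. For the remainder we use the identity

$$U_0-U=(e^{\tilde\alpha}-1)\sum_{j\ge1}E_j\big[1+n(bE_j)\big]\tilde n_j.$$

Here $E_j|1+n(bE_j)|\le KT(1+x_j)$. In the disc $|\eta|\le c/\kappa$, (11), (13) and (20) give

$$\frac{|U_0-U|}{T^2}\le K\frac{\alpha N}T\le K\Big[\frac1T+\alpha\ln(2+1/\alpha)\Big].$$

Cauchy's estimate for the $k$-th coefficient multiplies this by $(\kappa/c)^k$. By (21), the product still tends to zero.

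In the second case $\kappa$ is bounded and $N\le KT$. By (11) and (13), the function (22) is then uniformly bounded in a fixed disc. For real $b$ in this disc the fugacity $z=e^{-\tilde\alpha}$ stays away from one, and

$$N=\sum_{l\ge1}z^lZ_1(lb),\qquad U=-\sum_{l\ge1}z^lZ_1'(lb).$$

Condition (3) implies $sZ_1(s)\to1$ and $-s^2Z_1'(s)\to1$ as $s\to0$. After division by $z$, both series are dominated by geometric ones. Hence

$$Nb=-(1+o(1))\ln(1-z),\qquad b^2U=(1+o(1))\sum_l\frac{z^l}{l^2}.$$

The last sum equals $\int_0^{-\ln(1-z)}s\,n(s)\,ds$, so (22) tends to zero for real $\eta$. By Vitali's theorem its Taylor coefficients do so as well. This completes the proof of (ii).

In particular, $C_N/T_c$ tends to $(\pi^2/3)\,T/T_c$, together with all derivatives with respect to $T/T_c$. No derivative of any order retains the kink of the condensate fraction.

We now ask whether the narrowing of the zero-free sector is real. Put

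$$b=\beta_c+\frac wN,\qquad\eta=\frac w\Lambda,\qquad P_N(w)=Z_N(b)\prod_{j\ge1}(1-e^{-bE_j}).\tag{23}$$

The functions $P_N$ and $Z_N$ have the same zeros. We will need the sum

$$A(s)=b\sum_{j\ge1}n\big(b(s+E_j)\big)=\sum_{j\ge1}\frac{f\big(b(s+E_j)\big)}{s+E_j},\qquad f(x)=x\,n(x),$$

for $0\le s\le1$. In the sector $|\arg x|\le\pi/6$, both $f$ and $f'$ are bounded by $Ke^{-|x|/2}$. The $j$-th term therefore differs from $f(\beta_cE_j)/E_j$ by at most $KsE_j^{-2}+K(s+|\eta|)\beta_ce^{-\beta_cE_j/4}$. Summing and using (5), we obtain for large $N$

$$|A(s)-\Lambda|\le K(s+|\eta|).\tag{24}$$

For real $w$ we follow [6]. In this case $P_N(w)$ is the probability that $\sum_{j\ge1}N_j\le N$, where the $N_j$ are independent geometric variables with means $n(bE_j)$. As $b\to0$, the variable $b(N_j-\langle N_j\rangle)$ converges in distribution to $(X_j-1)/E_j$, with $X_j$ exponential of mean one. Its variance is at most $E_j^{-2}$, which is summable. By (24) we also have $Nb-A(0)\to w$. Hence

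$$P_N(w)\to F(w)=\operatorname{Prob}\Big(\sum_{j\ge1}\frac{X_j-1}{E_j}\le w\Big).\tag{25}$$

To extend (25) to complex $w$, we apply (14) and (18) with $\alpha=\beta=\beta_c$ and $\xi=\eta$, so that $\tilde\alpha=b$. This is allowed because (18) holds for arbitrary $\alpha$. We obtain

$$P_N(w)=\frac I{1-e^{-b}}\exp\Big[Nb-\int_0^1A(s)\,ds\Big].$$

By (24), the factor multiplying $I$ is at most $KT_ce^{|w|}$ in modulus, and

$$\Big|\sum_j\tilde n_j-N\Big|=\Big|n(b)+\frac{A(1)-\Lambda-w}b\Big|\le KT_c(1+|w|).$$

Every level with $\varepsilon_j\le t$ has $n_j\ge1/(2\varepsilon_j)$ and thus $g_j\ge t/(6\varepsilon_j)$. Since $\varepsilon_j\le K\beta_c(1+j)$, summation over these levels gives $Q\ge c\tau\ln\tau-K\tau$, where $\tau=T_c|\theta|$. Consequently, for $|w|\le r\Lambda$,

$$|P_N(w)|\le Ke^{|w|}\int_0^\infty e^{K(1+|w|)\tau-c\tau\ln\tau}\,d\tau\le\exp\big(e^{K(1+|w|)}\big).\tag{26}$$

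By Vitali's theorem, $F$ extends to an entire function obeying the same bound, and (25) holds locally uniformly in the complex plane. A real zero would force the monotonic function $F$ to vanish on a half-line, so $F>0$ on the real axis. Differentiating $\ln P_N$ twice, we find for bounded real $w$

$$C_N=\sum_{j\ge1}(bE_j)^2v(bE_j)+\big[(\ln F)''(w)+o(1)\big]\ln^2N.\tag{27}$$

The onset thus contributes a term of order $\ln^2N$, on a background of order $N/\ln N$.

By Hurwitz's theorem, every zero $w_*$ of $F$ produces zeros (9). For $E_j=j$, the familiar formula $Z_N=\prod_{l=1}^N(1-e^{-lb})^{-1}$ shows that there are none. To prove (iii) we must show that in all other cases $F$ has infinitely many zeros.

The spectrum can be read off from $F$. For $\operatorname{Re}s>0$,

$$\int_{-\infty}^\infty e^{-sw}F(w)\,dw=\frac1{s\Delta(s)},\qquad\Delta(s)=\prod_{j\ge1}\Big(1+\frac s{E_j}\Big)e^{-s/E_j}.\tag{28}$$

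In every vertical strip, $1/\Delta$ decays faster than any power of $|\operatorname{Im}s|$. We may therefore invert (28) and shift the contour to the left. As $w\to+\infty$, this gives the asymptotic expansions

$$F(w)\simeq\sum_\lambda p_\lambda(w)e^{-\lambda w},\qquad\ln F(w)\simeq\sum_\nu q_\nu(w)e^{-\nu w}.\tag{29}$$

Here $\lambda$ runs over the distinct levels, $p_0=1$, and $p_\lambda$ is a non-zero polynomial whose degree is the degeneracy of $\lambda$ minus one. The $q_\nu$ are polynomials, and $\nu$ runs over the discrete set of finite sums of positive levels. Truncating either expansion at exponents $\le B$ leaves an error $o(e^{-Bw})$. The coefficients are unique, and both expansions may be differentiated term by term.

Suppose now that $F$ has only finitely many zeros. Then $F=\Pi e^H$ with a polynomial $\Pi$ and an entire function $H$. By (26) and the Borel-Carathéodory inequality, $H$ is of exponential type. So is

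$$J=\Pi F'/F=\Pi'+\Pi H'.$$

By (29), the transform $\int_0^\infty e^{-sw}J(w)\,dw$ continues meromorphically to the whole plane, with poles exactly at those $-\nu$ for which $q_\nu\ne0$. Since $J$ is of exponential type, the same transform equals the convergent series $\sum_kJ^{(k)}(0)s^{-k-1}$ for large $|s|$. It is therefore a rational function vanishing at infinity. The expansion of $J$ thus terminates and is exact. Dividing by $\Pi$ and integrating, we obtain

$$F(w)=\exp\sum_{\nu\in S}q_\nu(w)e^{-\nu w},\tag{30}$$

where $S$ is a finite non-empty set of positive numbers and $q_\nu\ne0$ for $\nu\in S$.

All $q_\nu$ must be constant. Otherwise let $\gamma>0$ be the maximum of $(\deg q_\nu)/\nu$. On expanding (30) we find $\deg p_\lambda\le\gamma\lambda$. The terms of degree exactly $\gamma\lambda$ are those of $\exp(\sum'c_\nu X^\nu)$, where $X=w^\gamma e^{-w}$, the sum runs over the maximizing $\nu$, and $c_\nu$ is the leading coefficient of $q_\nu$. This series in $X$ does not terminate. If it did, applying $X\,d/dX$ would multiply it by $\sum'\nu c_\nu X^\nu$ without raising its highest power. There would thus be arbitrarily high levels $\lambda$ of degeneracy $\gamma\lambda+1$, whereas (3) allows only degeneracies $o(\lambda)$.

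It follows that the $p_\lambda$ are constant too, and all levels are simple. We set $p_\lambda=0$ when $\lambda$ is not a level. The identity $F'=F\,(\ln F)'$ then gives, for every real $\lambda$,

$$\lambda p_\lambda=\sum_{\nu\in S}\nu q_\nu\,p_{\lambda-\nu}.\tag{31}$$

Let $\nu_+$ and $\nu_-$ be the largest and smallest elements of $S$. Since $F\le1$ on the real axis, $q_{\nu_+}$ is negative and $F(w)\le K\exp(-ce^{-\nu_+w})$ for real $w$. Inserting this in (28) yields, as $s\to+\infty$,

$$-\ln\Delta(s)\le\ln\Gamma(1+s/\nu_+)+O(s)=\big(\nu_+^{-1}+o(1)\big)s\ln s.$$

On the other hand, (3) implies

$$-\ln\Delta(s)\ge\sum_{0<E_j\le s}\Big[\frac s{E_j}-\ln\Big(1+\frac s{E_j}\Big)\Big]=(1+o(1))\,s\ln s.$$

Hence $\nu_+\le1$.

We finally use that (31) cannot contain exactly one non-zero term. The choice $\lambda=E_j+\nu_+$ shows that there is a level in $(E_j,E_j+\nu_+]$. All spacings are therefore at most $\nu_+$, and since the mean spacing is one, $\nu_+=1$.

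Assume that $\nu_-<1$. The choice $\lambda=E_j+\nu_-$ shows that either $E_j+\nu_-$ is a level, or $E_j-(\nu-\nu_-)$ is a level for some $\nu>\nu_-$ in $S$. For every $j\ge1$, one of the two spacings adjacent to $E_j$ is then at most $\max(\nu_-,1-\nu_-)<1$, and the other is at most one. This contradicts $E_j/j\to1$.

Thus $S=\{1\}$ and $F=\exp(q_1e^{-w})$. Comparison with (29) gives $E_j=j$ for all $j$, which completes the proof of (iii).

A solvable example shows how little is needed to create the zeros. Removing the first excited level from the oscillator multiplies $Z_N$ by $1-e^{-b}+e^{-(N+1)b}$. This factor vanishes at $Nb=\ln T_c+(2m+1)\pi i+o(1)$ for every fixed integer $m$, in agreement with (9).

The square box also has the zeros (9), since its first excited level is degenerate. So does every connected cavity with smooth hard walls. There $Z_1$ contains a perimeter term proportional to $\sqrt T$ [14], whereas the equidistant spectrum gives $Z_1=T+O(1)$. These zeros do not conflict with the analyticity of (4). In the variable $y$ they lie near $\Lambda+w_*$ and move off to infinity, while (i) and (21) keep a disc of radius $cy/(1+y)$ around each real $y$ free of zeros.

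The dependence on dimension can also be seen in $\kappa$. Let $cj^{1/d}\le E_j\le Kj^{1/d}$, as in a $d$-dimensional harmonic potential, with any real $d>0$. Then $Z_1$ is comparable to $1+T^d$, so (i) applies at all temperatures. For $\alpha<1$, the counting that led to (20) gives $\alpha\sigma^2\ge c[1+(\alpha T)^d]/\alpha$. Comparison with an integral bounds the number of excited particles by $K(\alpha T)^d/\alpha$ for $d<1$, and by $\min(N,KT^d)$ for $d>1$. Hence $\kappa\le K$ for $d<1$ and $\kappa\le KN^{(d-1)/d}$ for $d>1$. The zero-free sector thus has an opening independent of $N$ for $d<1$, and an opening of at least $cN^{(1-d)/d}$ for $d>1$. The latter power is the one estimated in [3] for the chemical potential at the crossover. We claim that the opening is optimal only for the spectra in (iii).

In conclusion, for non-interacting Bosons with an asymptotically constant density of states, the onset of a macroscopic ground state population leaves no singularity in any derivative of the limiting specific heat. This holds for the discrete spectrum, in the canonical ensemble and at $T_c$ itself. On the scale of $T_c$, however, zeros of the partition function reach the real axis at the exact rate $1/\ln N$, unless the spectrum is precisely equidistant. The absence of zeros in the one-dimensional harmonic trap is therefore an exception within its class, which the two-dimensional box does not share. Even when a condensate and converging zeros appear together, they do not imply a thermodynamic phase transition.

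**References**

[1] M. H. Anderson et al., Science **269**, 198 (1995); K. B. Davis et al., Phys. Rev. Lett. **75**, 3969 (1995).

[2] W. Ketterle and N. J. van Druten, Phys. Rev. A **54**, 656 (1996).

[3] G.-L. Ingold and A. Lambrecht, *Thermodynamics of non-interacting Bosons in low-dimensional potentials*, arXiv:cond-mat/9611108.

[4] R. M. May, Phys. Rev. **135**, A1515 (1964).

[5] H. Li, Q. Guo, J. Jiang and D. C. Johnston, *Thermodynamics of the noninteracting Bose gas in a two-dimensional box*, arXiv:1508.07656.

[6] S. Chatterjee and P. Diaconis, *Fluctuations of the Bose-Einstein condensate*, arXiv:1306.3625.

[7] A. Deuchert and X. Li, *Large deviations for the Bose-Einstein condensate of the ideal gas in the canonical ensemble*, arXiv:2608.26378.

[8] V. V. Kocharovsky and Vl. V. Kocharovsky, Phys. Rev. A **81**, 033615 (2010); S. V. Tarasov, Vl. V. Kocharovsky and V. V. Kocharovsky, Phys. Rev. A **90**, 033605 (2014).

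[9] A. Deuchert, R. Seiringer and J. Yngvason, *Bose-Einstein condensation in a dilute, trapped gas at positive temperature*, arXiv:1803.05180, Appendix A.

[10] C. N. Yang and T. D. Lee, Phys. Rev. **87**, 404 (1952); M. E. Fisher, in *Lectures in Theoretical Physics*, Vol. VII C (University of Colorado Press, Boulder, 1965).

[11] O. Mülken, P. Borrmann, J. Harting and H. Stamerjohanns, arXiv:cond-mat/0006293; W. van Dijk, C. Lobo, A. MacDonald and R. K. Bhaduri, arXiv:1412.5112.

[12] F. Brange, T. Pyhäranta, E. Heinonen, K. Brandner and C. Flindt, *Lee-Yang theory of Bose-Einstein condensation*, arXiv:2301.10997.

[13] M. Holthaus and E. Kalinowski, Ann. Phys. (N.Y.) **276**, 321 (1999). For a numerical method based on a segmented contour, see S. Augustynowicz et al., arXiv:2610.36118.

[14] M. Kac, Amer. Math. Monthly **73** (4, part II), 1 (1966).
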